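# Existence of the imaginary time crystal of hard-core bosons and its lower critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal ensemble is a path integral on a circle of imaginary time, and the translation symmetry of that circle may break spontaneously. Cai, Huang and Liu reported such an imaginary time crystal in simulations of hard-core bosons with an oscillating on-site retarded interaction. Here we treat their model rigorously, with no added terms. In three or more dimensions, for every coupling strength and sufficiently weak damping, the crystal exists with a nearly maximal order parameter at all low temperatures, uniformly down to zero. At weak coupling and damping, its density-wave order rises and falls with inverse temperature as many times as desired. The reported one-dimensional crystal, in contrast, does not survive the thermodynamic limit, and in two dimensions there is no crystal at positive temperature. The main tool is an infrared bound for the density that needs no intersite interaction.

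## I. Introduction

Whether a symmetry can break spontaneously depends on the dimension of space, because fluctuations that are invisible in small samples may destroy order in large ones. Wilczek asked whether time translation can be such a symmetry [1]. For real time, equilibrium no-go theorems followed [2,3]. His proposal also has a Euclidean version, the imaginary time crystal (iTC), in which the trajectories contributing to the partition function become periodic in imaginary time.

Cai, Huang and Liu [4] introduced a concrete candidate: half-filled hard-core bosons with an on-site retarded interaction. From quantum Monte Carlo data they inferred an iTC ground state on the chain and the square lattice, and they observed a density-wave order that oscillates with inverse temperature. Related order has been studied in mean-field theory for fermions [5] and in free non-Hermitian gases [6,7]. We know of no published proof or disproof of the phase in the model of Ref. [4].

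Here we prove that this model is an iTC in dimensions $d\ge3$, and that its temperature oscillations persist in the thermodynamic limit. We also prove that it is not an iTC in $d=1$, even at zero temperature, nor in $d=2$ at positive temperature. At positive temperature the phase therefore occurs exactly when $d\ge3$.

## II. Model and method

Take the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even and $N=L^d$ sites. The bosons have Hamiltonian $H_s=-\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)$, with the hopping as energy unit. The chemical potential is zero, which gives half filling on average.

Use the staggered variable $\sigma_x=(-1)^x(2n_x-1)=\pm1$, and call a jump of $\sigma_x(\tau)$ a *kink*. A hop of type $z=\pm$ flips both ends of a bond from $-z$ to $z$. A world-line configuration on the time circle $\mathbb T=\mathbb R/\beta\mathbb Z$ has weight

$$
\prod_{\rm hops}dt\;\exp\sum_xQ(\sigma_x),\qquad Q(\sigma)=\frac14\iint\sigma(\tau)D(\tau-\tau')\sigma(\tau')\,d\tau\,d\tau' . \tag{1}
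$$

We write $Z$ for the total weight and $\langle\cdot\rangle$ for expectations. The kernel of Ref. [4] is

$$
D(\tau)=\alpha[F(\tau)+F(\beta-\tau)],\qquad F(\tau)=e^{-\omega_d\tau}\cos\Omega\tau\qquad(0\le\tau\le\beta), \tag{2}
$$

extended periodically, with $\alpha>0$, $\omega_d\ge0$, $\Omega=2\pi\omega_c$ and period $P=1/\omega_c$. Its memory time, integrated strength and detuning are

$$
\theta=\int_0^\beta e^{-\omega_d\tau}d\tau,\qquad g=\alpha\theta,\qquad \Delta=\min_{j\in\mathbb Z}|2\pi j/\beta-\Omega| .
$$

Since $\int_{\mathbb T}|D|\le2g$, we have

$$
|Q|\le g\beta/2,\qquad |Q(\sigma)-Q(\sigma')|\le2g\,\big|\{\tau:\sigma(\tau)\ne\sigma'(\tau)\}\big| . \tag{3}
$$

Let $m(\tau)=N^{-1}\sum_x\sigma_x(\tau)$. Write $\sigma_x(f)=\int f\sigma_x\,d\tau$, and similarly $m(f)$. For $\ell$ a multiple of $P$, define

$$
M_\ell^2=\Big\langle\Big|\frac1\ell\int_0^\ell m(\tau)e^{-i\Omega\tau}d\tau\Big|^2\Big\rangle,\qquad M^2=M_P^2 .
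$$

If the macroscopic density is independent of time, then $M^2\to0$ as $L\to\infty$. A positive lower bound, uniform in $L$, is thus the long-range-order criterion for broken imaginary time translation. The largest possible value is $4/\pi^2$, attained by a square wave.

Reference [4] measures the order by

$$
m_s^2=\tfrac14\langle m(0)^2\rangle,\qquad m_\tau^2=\frac1{4\beta}\int_0^\beta\langle\sigma_0(0)\sigma_0(\tau)\rangle\cos\Omega\tau\,d\tau .
$$

Convexity and Bessel's inequality give

$$
M^2\ge M_\ell^2,\qquad m_s^2\ge M^2/2 . \tag{4}
$$

The usual proof of continuous symmetry breaking is the infrared bound [8–10]. It controls the quantity that is coupled between neighboring sites, which here is the boson field. Bounds on the density have been obtained when there is an intersite repulsion [11], but Eq. (1) has none.

We use the fact that a hop followed quickly by the reverse hop probes the density. This is superexchange, and it can be used without a perturbative expansion. We attach a Fock space to each bond and act on it with an operator that inserts two nearby kinks. The resulting infrared bound holds for any on-site kernel.

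## III. Low-temperature properties

Let $E(k)=2\sum_j(1-\cos k_j)$ and $G_L=N^{-1}\sum_{k\ne0}E(k)^{-1}$. This sum is bounded uniformly in $L$ for $d\ge3$. Our first result says that the slow motion of any one site is shared by the whole lattice.

**Theorem 1.** *Let $D$ be any bounded even kernel with $\int_{\mathbb T}|D|\le2g$. Let $f$ be real and supported in an interval of length $\ell\le\beta$, with $|f|\le1/\ell$. Then*

$$
\big\langle(\sigma_0(f)-m(f))^2\big\rangle\le C\sqrt{(1+g)G_L/\ell}, \tag{5}
$$

*where $C$ depends only on $d$.*

The proof is in Appendices A and B. Appendix C shows that the kernel (2) makes a single site oscillate coherently for a long time. Together these give the crystal.

**Theorem 2.** *For the kernel (2), with $g\ge2$ and $\ell\le\beta$ a multiple of $P$,*

$$
M_\ell^2\ge\frac4{\pi^2}-C\sqrt{\frac{gG_L}{\ell}}-C\Big(1+\frac{\ell^2}{\theta^2}\Big)\Big(\Delta^2\theta^2+\theta^{-2/3}+\frac{\log g}{g}\Big), \tag{6}
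$$

*where $C$ depends only on $d$ and $\omega_c$.*

**Corollary.** *Let $d\ge3$ and fix any $\alpha,\omega_c,\varepsilon>0$. For every sufficiently small $\omega_d>0$ there is $\beta_*$ such that, for all $\beta\ge\beta_*$ and all $L$,*

$$
M^2\ge\frac4{\pi^2}-\varepsilon,\qquad m_s^2\ge\frac2{\pi^2}-\frac\varepsilon2 .
$$

*Proof.* For $\omega_d\beta\ge1$ we have $1/(2\omega_d)\le\theta\le1/\omega_d$. Take $\ell\in[A/\omega_d,2A/\omega_d]$, with $A$ so large that $C\sqrt{\alpha G_L/A}\le\varepsilon/2$ for all $L$. Then $\ell/\theta\le4A$ and $\Delta\theta\le\pi/(\omega_d\beta)$. The last term of Eq. (6) is therefore below $\varepsilon/2$ once $\omega_d$ is small and $\omega_d\beta$ is large. Now use Eq. (4). ∎

The bounds are uniform in $\beta$ and $L$. They hold in the ground-state limit for any order of limits, including $\beta=L\to\infty$.

*Chains and square lattices.* Low dimensions behave differently. Let $|\tau|$ and $|x|$ denote distances to the origin on the circle and on the torus. For any $P>0$, put

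$$
\Phi_x(\tau)=\frac1P\int_\tau^{\tau+P}\sigma_x(t)e^{-2\pi it/P}dt .
$$

**Theorem 3.** *Let $\beta\ge\beta_0>0$. Let $D$ be $C^2$ on $[0,\beta]$, with $D(\beta-s)=D(s)$ and*

$$
\int_0^\beta\big(|D|+|s||D'|+|s|^2|D''|\big)ds\le K .
$$

*Then*

$$
\big|\langle\overline{\Phi_0(0)}\,\Phi_x(\tau)\rangle\big|\le
\begin{cases}
C/\sqrt{\log(2+|x|+|\tau|)},& d=1,\\[2pt]
C\sqrt{\beta/\log(2+|x|)},& d=2,
\end{cases} \tag{7}
$$

*where $C$ depends only on $K$, $P$ and $\beta_0$.*

The proof is in Appendix D. Since $P$ is arbitrary, order is excluded at every nonzero frequency. The kernel (2) satisfies the hypothesis, with $K$ independent of $\beta$ when $\omega_d>0$.

Averaging Eq. (7) over $x$ gives $M^2\le C/\sqrt{\log L}$ on the chain and $M^2\le C\sqrt{\beta/\log L}$ on the square lattice. Also, by stationarity,

$$
m_\tau^2=\frac P{4\beta}\sum_{0\le j<\beta/P}{\rm Re}\,\langle\overline{\Phi_0(0)}\,\Phi_0(jP)\rangle+O(P/\beta).
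$$

Hence on the chain, for $\omega_d>0$ and every $\alpha$,

$$
m_\tau^2\le C/\sqrt{\log(2+\beta)} . \tag{8}
$$

The extrapolation of $m_\tau^2$ to a positive limit in Ref. [4] is therefore incorrect. That work argued that locking time to the lattice removes the soft mode. However, a slowly varying shift along time alone costs only its gradient squared.

There is no conflict with the finite-size data. By Eq. (6), sufficiently weak damping produces almost perfect order at low temperature on any fixed lattice, in any dimension.

## IV. Temperature effect

When the memory of the kernel spans the whole circle, the order depends on whether $\beta$ contains a whole number of periods.

**Theorem 4.** *Let $d\ge3$ and $\omega_c,\varepsilon>0$. For every sufficiently small $\alpha>0$ there is $k_0$ with the following property. Let $\beta=kP/2$ with integer $k\ge k_0$, and let $0\le\omega_d\le1/\beta$.*

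*(i) If $k$ is even, then for all $L$,*

$$
M^2\ge M_\beta^2\ge\frac4{\pi^2}-\varepsilon,\qquad m_s^2\ge\frac2{\pi^2}-\frac\varepsilon2 .
$$

*(ii) If $k$ is odd, then*

$$
\limsup_{L\to\infty}M^2\le36\,d\,\alpha\omega_d\beta^4,\qquad
\limsup_{L\to\infty}m_s^2\le\frac19+\frac{\alpha\omega_d\beta^2}{4d}.
$$

Part (i) follows from Eq. (6) with $\ell=\beta$, since $\Delta=0$ and $\beta/2\le\theta\le\beta$. It exhibits a Bragg peak at momentum $(\pi,\dots,\pi)$ and at the single Matsubara frequency $\Omega$. Part (ii) is proved in Appendix E.

Fix a small $\varepsilon$ and any $k_1>k_0$, and take $\omega_d$ small enough. As $k$ runs from $k_0$ to $k_1$, the infinite system alternates between

- $m_s^2>0.2$ and $M^2>0.4$ at even $k$, and
- $m_s^2<0.12$ and $M^2<\varepsilon$ at odd $k$.

For $\omega_d=0$ the alternation never ends, and $M^2\to0$ exactly at every odd $k\ge k_0$.

## V. Conclusion and outlook

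We have shown that hopping and an on-site retarded interaction suffice for an iTC in $d\ge3$, and that fluctuations destroy it in $d=1$ and, at positive temperature, in $d=2$. Three remarks relate this to earlier work.

*First,* the oscillations of Refs. [6,7] are resonances of a free Green's function. Here they are long-range order of an interacting system with positive weights.

*Second,* reflection positivity and the chessboard estimate are due to Refs. [8,9,12], and their use for paths living on bonds follows Refs. [13,14]. The new ingredient is the infrared bound for pairs of kinks and its conversion into Eq. (5). Theorem 3 belongs to the Mermin–Wagner family [15]. It adapts the configuration-dependent shifts of Richthammer [16] and of Miłoś and Peled [17] to world lines.

*Finally,* we take Eq. (1) as the definition of the model and make no claim about which physical baths produce it. We have not evaluated the constants, so we do not claim that the particular damping simulated in Ref. [4] is covered by the Corollary.

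Two ground-state questions remain open. One is the square lattice at zero temperature. The other concerns $d\ge3$ at fixed $\omega_d$ and $\beta=\infty$. There we prove that the macroscopic density oscillates, but not that its phase stays coherent over infinitely long times.

## Appendix A: Reflection positivity

Let $\xi$ denote a finite subset of $\mathbb T\times\{\pm\}$, that is, a set of typed kinks. Let $d\xi$ be the measure $dt_1\cdots dt_n/n!$, summed over $n$ and over types. The real space $\mathcal F=L^2(d\xi)$ is a Fock space, with annihilation operators

$$
(a(t,z)\psi)(\xi)=\psi(\xi\cup\{(t,z)\}).
$$

A *site function* is a real function $U(\xi)$ bounded by $C^{1+|\xi|}$ for some $C$. Given one on each site, set

$$
Z[U]=\int\prod_e d\xi_e\prod_xU_x\Big(\bigcup_{e\ni x}\xi_e\Big),
$$

where $e$ runs over bonds.

For an observable $A$ of one path, let $W_A(\xi)=\sum A(\sigma)e^{Q(\sigma)}$, summed over the paths whose kinks are $\xi$. There are two such paths if $\xi$ is empty, one if the types alternate, and none otherwise. With $W=W_1$ we have $Z=Z[W]$ and $\langle\prod_x A_x\rangle=Z[W_{A_x}]/Z$. We extend the notation $\langle\cdot\rangle$ to all contractions divided by $Z$, with $W$ on unspecified sites.

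A site function defines a tensor in $\mathcal F^{\otimes2d}$, with one leg per bond. It lies in the domain of every power of the number operators. By repeated use of the Cauchy–Schwarz inequality, a contraction is bounded by the product of the norms of its tensors. We may therefore also insert an operator $O_e$ on each oriented bond. Reversing the orientation transposes it.

Cut the torus along two antipodal planes that bisect bonds. Contracting the halves gives vectors $\Psi_l$ and $\Psi_r$. The full contraction is $(\Psi_l,O\Psi_r)$, where $O$ is the tensor product of the operators on the cut bonds. Mirror-image halves give the same vector. This has three consequences.

**(a)** If one bond carries a positive semidefinite operator and nothing else is inserted, the contraction is nonnegative.

**(b)** The chessboard estimate [12] holds:

$$
\frac{|Z[U]|}Z\le\prod_x\|U_x\|,\qquad \|U\|=\Big(\frac{Z[U\text{ on every site}]}Z\Big)^{1/N}. \tag{A1}
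$$

In particular, $\|W_A\|\le\sup|A|$.

**(c)** If all sites carry $W$ and every $O_e$ is orthogonal, then $|Z[O]|\le Z$.

To prove (c), consider all assignments to the bonds of operators from the finite set $\{1,O_e,O_e^{\mathsf T}\}$. Among those maximizing $|Z[O]|$, choose one with the fewest non-identity bonds. Suppose that it has such a bond, and cut through it. Orthogonality gives

$$
|Z[O]|^2\le\|\Psi_l\|^2\|\Psi_r\|^2=Z[O^l]\,Z[O^r].
$$

Here $O^l$ consists of the left half and its mirror image, with identities on the cut, and similarly for $O^r$. Both must be maximizers, and one of them has fewer non-identity bonds. This is a contradiction.

## Appendix B: Infrared bound for the density

We prove Theorem 1. Its left side is at most 4, so we may assume $(d+g)G_L/\ell\le1/64$. Since $G_L\ge1/(8d)$, this implies $\beta\ge\ell\ge8$. Set

$$
\delta=\sqrt{\frac{G_L}{(d+g)\ell}},\qquad\text{so that}\quad(d+g)\delta\le\frac18 .
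$$

*Density of hops.* Let $\rho$ be the mean number of hops per bond and unit time. By Eq. (3), $Z\ge2^Ne^{-g\beta N/2}$. If each hop is given an extra factor 2, the total weight is at most $2^Ne^{(2d+g/2)\beta N}$. Jensen's inequality then gives $2^{d\beta N\rho}\le e^{(2d+g)\beta N}$. Hence

$$
\rho\le3+2g\le1/\delta . \tag{B1}
$$

*The pair operator.* Define

$$
b(t,s)=a(t,-)\,a(t+s,+),\qquad Y=\int dt\,f(t)\,\frac1\delta\int_0^\delta ds\;b(t,s).
$$

A site tensor depends only on the union of the kinks on its legs. An annihilation operator therefore has the same effect on every leg. We may write $b_x$ and $Y_x$ for the resulting commuting operations on the site function at $x$.

The kernel of $Y$ is $v(t,t')=f(t)\mathbf 1_{0<t'-t<\delta}/\delta$. Its squared Hilbert–Schmidt norm is at most $1/(\ell\delta)$, and its operator norm is at most $1/\ell$. The commutation relations give

$$
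[Y,Y^{\mathsf T}]=\|v\|_{\rm HS}^2+d\Gamma_-(vv^{\mathsf T})+d\Gamma_+(v^{\mathsf T}v)\le\frac1{\ell\delta}+\frac{\mathcal N(I)}{\ell^2}.
$$

Here $d\Gamma_\pm$ is second quantization on kinks of type $\pm$. The operator $\mathcal N(I)$ counts hops in an interval $I$, of length at most $2\ell$, that supports $vv^{\mathsf T}$ and $v^{\mathsf T}v$. By (a) and Eq. (B1), the expectation $\kappa$ of this commutator on a bond satisfies

$$
\kappa\le3/(\ell\delta). \tag{B2}
$$

Let $B=Y-Y^{\mathsf T}$, and let $h_e$ be real numbers. Apply (c) to $O_e=e^{\epsilon h_eB}$. The second derivative at $\epsilon=0$ is nonpositive:

$$
\sum_{e\ne e'}h_eh_{e'}\langle B_eB_{e'}\rangle+\sum_eh_e^2\langle B_e^2\rangle\le0 . \tag{B3}
$$

To justify this, first restrict $B$ to at most $n$ kinks, which makes it bounded and antisymmetric. Then let $n\to\infty$. The terms converge because $B$ is relatively bounded by the number operator, and the site tensors lie in the domain of all its powers.

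On a bond $e=(x,y)$, the operator $Y$ acts as $Y_y$ and $Y^{\mathsf T}$ acts as $Y_x$. Moreover,

$$
B^2=Y^2+(Y^{\mathsf T})^2-2Y^{\mathsf T}Y-[Y,Y^{\mathsf T}].
$$

Thus Eq. (B3) reads

$$
\Big\langle\Big(\sum_{e=(x,y)}h_e(Y_y-Y_x)\Big)^2\Big\rangle\le\kappa\sum_eh_e^2 .
$$

Take $h$ to be the lattice gradient of a real plane wave. For $\Gamma(x)=\langle Y_0Y_x\rangle$ this gives $\hat\Gamma(k)\le\kappa/E(k)$ at every $k\ne0$. Summing over $k$,

$$
\Gamma(0)-\frac1N\sum_x\Gamma(x)\le\kappa G_L . \tag{B4}
$$

*A short pair measures the density.* Put $p_x=(1+\sigma_x)/2$, $I=[t,t+s]$ and $I'=[t',t'+s']$, where $s,s'\le\delta$.

**Lemma 1.** *Unless $x=y$ and $I$ meets $I'$,*

$$
\big|\langle b_x(t,s)b_y(t',s')\rangle-\langle p_x(t)p_y(t')\rangle\big|\le C(1+g)\delta .
$$

*In the exceptional case the left side is at most $C$.*

*Proof.* Split $b(t,s)W$ according to whether $\xi$ has a kink in $I$.

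If it has none, the insertion flips a path from $+$ to $-$ on $I$. This part equals $W_A$, where

$$
A=p(t)\,\mathbf 1_{\text{no kink in }I}\;e^{\Delta Q},\qquad|\Delta Q|\le2g\delta .
$$

Call the remaining part $R$, and place it on every site. Then every path equals $+$ just before $I$ and just after $I$. Every site also has at least two real kinks inside $I$, so $I$ contains at least $N$ hops.

Fix the configuration outside $I$. Filling $I$ with the constant $+$ on all sites gives an ordinary configuration of Eq. (1), and changes each $Q$ by at most $2g\delta$. The bonds and times of the hops inside $I$ determine their types. Therefore

$$
\|R\|^N\le e^{2g\delta N}\sum_{n\ge N}\frac{(dN\delta)^n}{n!}\le\big(e^{2g\delta}\,e\,d\,\delta\big)^N . \tag{B5}
$$

For $x\ne y$, Eq. (A1) shows that all terms containing $R$ are $O(\delta)$. The remaining term is an ordinary expectation. It differs from $\langle p_x(t)p_y(t')\rangle$ by at most $e^{4g\delta}-1+4d\rho\delta$, since a given site has a kink in $I$ with probability at most $2d\rho\delta$.

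For $x=y$ and disjoint intervals, split according to the presence of kinks in each interval. The term with no kinks is treated as before. For each of the other three terms, place it on every site and fill both intervals with $+$. The argument for Eq. (B5) bounds its norm by $e^{4g\delta}ed\delta$.

If $x=y$ and the intervals meet, their union has length at most $2\delta$. The first inserted kink has type $-$ and the last has type $+$, so the paths again equal $+$ on both sides. The same argument, with the sum over all $n\ge0$, bounds the norm by $e^{4g\delta+2d\delta}$. ∎

Integrate Lemma 1 against $f(t)f(t')$. The exceptional times have total weight at most $2\delta/\ell$, so

$$
|\Gamma(x)-\langle p_0(f)p_x(f)\rangle|\le C(1+g)\delta\qquad\text{for all }x .
$$

Translation invariance and Eqs. (B2) and (B4) now give

$$
\frac14\big\langle(\sigma_0(f)-m(f))^2\big\rangle=\langle p_0(f)^2\rangle-\frac1N\sum_x\langle p_0(f)p_x(f)\rangle\le\frac{3G_L}{\ell\delta}+C(1+g)\delta .
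$$

With our choice of $\delta$, this is Eq. (5). ∎

## Appendix C: Oscillation of a single site

We prove Theorem 2. Equation (6) is trivial if $\theta$ or $g$ is bounded by a constant, so we assume that both are large. Note that $\beta\ge\theta$. Define

$$
\chi(\nu)=\frac1\theta\int_0^\beta e^{-\omega_d\tau}\cos\nu\tau\,d\tau .
$$

This function satisfies

$$
1-\chi(\nu)\le C\nu^2\theta^2,\qquad|\chi(\nu)|\le\frac2{\theta|\nu|},\qquad1-\chi(\nu)\ge\frac{\min(1,\nu^2\theta^2)}{20}. \tag{C1}
$$

The first bound holds because $\theta$ is within a factor 2 of $\min(\beta,1/\omega_d)$. The second follows by integration. For the third, restrict the integral for $1-\chi$ to $\tau\le\theta$, where $e^{-\omega_d\tau}\ge1/e$, and use $1-(\sin u)/u\ge\min(1,u^2)/7$.

Write $\sigma(\tau)=\sum_j\hat\sigma_je^{i\omega_j\tau}$, with $\omega_j=2\pi j/\beta$, and put $\nu_j=\omega_j-\Omega$. For the kernel (2),

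$$
Q(\sigma)=\frac{g\beta}2\sum_j\chi(\nu_j)|\hat\sigma_j|^2 . \tag{C2}
$$

Let $w_j=\langle|\hat\sigma_j|^2\rangle$ at one site, so that $\sum_jw_j=1$.

*Variational bound.* Let $\omega_n$ be the Matsubara frequency nearest to $\Omega$, and let $\sigma^*={\rm sign}\cos\omega_n\tau$. Then $|\hat\sigma^*_n|^2=4/\pi^2$, and all other harmonics of $\sigma^*$ are at distance at least $\Omega$ from $\Omega$. Equations (C1) and (C2) give

$$
Q(\sigma^*)\ge\frac{g\beta}2\Big(\frac4{\pi^2}-C\Delta^2\theta^2-\frac C\theta\Big).
$$

Fix a perfect matching of the lattice. Let each matched pair hop once in a window of length $1/g$ around each of the $2n$ kinks of $\sigma^*$. By Eq. (3), these configurations alone give

$$
Z\ge g^{-nN}e^{N(Q(\sigma^*)-4n)} .
$$

The partition function $Z_0$ for $D=0$ is at most $2^Ne^{d\beta N}$, and Jensen's inequality gives $N\langle Q\rangle\ge\log(Z/Z_0)$. Since $n\le C\beta$,

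$$
\sum_j\chi(\nu_j)w_j\ge\frac4{\pi^2}-C\Big(\Delta^2\theta^2+\frac1\theta+\frac{\log g}g\Big). \tag{C3}
$$

*Coherence over time $\ell$.* Let $f_\ell=\ell^{-1}e^{-i\Omega\tau}\mathbf 1_{[0,\ell]}$ and $s_\ell(\nu)=[\sin(\nu\ell/2)/(\nu\ell/2)]^2$. By stationarity,

$$
\langle|\sigma_0(f_\ell)|^2\rangle=\sum_js_\ell(\nu_j)w_j .
$$

For $\ell=P$ this quantity is at most $4/\pi^2$, because $|\sigma_0|=1$.

Put $\Lambda=20(1+\ell^2/\theta^2)$ and $\eta=2(P/\theta)^{2/3}$. We claim that for all $\nu$,

$$
\chi(\nu)\le(1-\Lambda^{-1})s_P(\nu)+\Lambda^{-1}s_\ell(\nu)+\eta . \tag{C4}
$$

If $|\nu|>(\theta P^2)^{-1/3}$, then $\chi\le\eta$ by Eq. (C1). Otherwise $s_P\ge1-\eta$, and

$$
1-s_\ell\le\min(1,\nu^2\ell^2)\le\Lambda(1-\chi).
$$

This proves the claim. Sum Eq. (C4) against $w_j$ and use Eq. (C3):

$$
\langle|\sigma_0(f_\ell)|^2\rangle\ge\frac4{\pi^2}-C\Lambda\Big(\Delta^2\theta^2+\theta^{-2/3}+\frac{\log g}g\Big).
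$$

Finally, translation invariance gives

$$
M_\ell^2=\langle|\sigma_0(f_\ell)|^2\rangle-\langle|\sigma_0(f_\ell)-m(f_\ell)|^2\rangle .
$$

Applying Theorem 1 to the real and imaginary parts of $f_\ell$ yields Eq. (6). ∎

## Appendix D: Absence of order in low dimensions

We prove Theorem 3. Equation (3) holds here with $2g=K$. Let $\ell_0=\min(1,\beta_0/2)$, and let $\mathcal N_x(I)$ be the number of kinks of $\sigma_x$ in $I$.

**Lemma 2.** *For any interval $I$ with $|I|\ge\ell_0$, we have $\langle\mathcal N_x(I)^2\rangle\le C|I|^2$. For $n$ distinct sites, each with its own interval of length $\delta\le\ell_0$, the probability that each has a kink in its interval is at most $(C\sqrt\delta)^n$.*

*Proof.* Let $|I|=\ell_0$, and let $A=\prod_{\text{kinks }t\in I}\lambda(t)$, where $\lambda\ge1$ is bounded and $\int_I\lambda^2\le4$. Split $A$ into four terms according to the values of $\sigma$ at the ends of $I$.

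Place one term on every site, and fix the configuration outside $I$. Apart from $e^{\sum Q}$, the total weight of the hops inside $I$ is at most $\exp(dN\int_I\lambda^2)$.

Compare this with the following ordinary fillings of $I$. If the end values agree, use no hops. If they differ, use one hop on each bond of a perfect matching. These fillings have measure at least $\ell_0^{N/2}$, and each $Q$ changes by at most $K\ell_0$.

Each of the four terms therefore has bounded norm. By Eq. (A1), $\langle\prod_{x\in S}A_x\rangle\le C^{|S|}$ for any set of sites $S$, even when $I$ and $\lambda$ depend on $x$. Taking $\lambda=2$ and subdividing the interval gives the first claim. Taking $\lambda=\delta^{-1/2}$ on a subinterval of length $\delta$, and $\lambda=1$ elsewhere, gives the second. ∎

*A metric on world lines.* Consider routes that start at $(0,0)$, move in either time direction along sites, and may cross a bond at the time of a hop on it. The length of a route is the total time travelled. Let $r(x,t)\in[0,\infty]$ be the least length of a route to $(x,t)$.

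Then $r(x,t)\ge|t|$. On each site, $r$ is 1-Lipschitz in $t$ or identically infinite. The two ends of a hop $i$ have the same value $r_i$.

For a sufficiently small constant $\delta>0$,

$$
\Pr\big(\min_tr(x,t)\le\delta|x|\big)\le4^{-|x|}. \tag{D1}
$$

To see this, note that a shortest route need never return to a site it has left. Put $n=|x|$. The first $n$ crossings enter distinct sites, at times $t_1,\dots,t_n$ lifted to $\mathbb R$. With $t_0=0$, these satisfy $\sum|t_j-t_{j-1}|\le\delta n$.

The integers $k_j=\lfloor t_j/\delta\rfloor$ then satisfy $\sum|k_j-k_{j-1}|\le2n$. There are at most $2^n\binom{3n}n\le16^n$ such sequences, and at most $(2d)^n$ sequences of sites. Lemma 2 bounds the probability by $(32dC\sqrt\delta)^n$, which proves Eq. (D1).

Equation (D1), Lemma 2 and the Cauchy–Schwarz inequality give, for $a\ge1$,

$$
\Big\langle\#\{i:r_i\le a\}+\sum_x|\{t:r(x,t)\le a\}|\Big\rangle\le C\min(a,\beta)\,a^d\le Cwa^2, \tag{D2}
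$$

where $w=1$ for $d=1$ and $w=\beta$ for $d=2$.

*The deformation.* Let $r_0=\max(1,P)$ and $R\ge2r_0$. Define $\varphi(r)=1$ for $r\le r_0$, $\varphi(r)=0$ for $r\ge R$, and $\varphi(r)=\log(R/r)/\log(R/r_0)$ in between. Put $v(x,t)=\varphi(r(x,t))$, and move each hop by

$$
t_i\mapsto t_i+\epsilon\,\varphi(r_i).
$$

Fix the number $n$ of hops, their bonds and types, and the values on sites without kinks. Each finite $r_i$ is a minimum of finitely many sums of time distances, so it is Lipschitz and piecewise linear on $\mathbb T^n$.

For small $\epsilon$ the map is the identity plus a contraction, hence a bi-Lipschitz bijection of $\mathbb T^n$. It moves the kinks at $x$ by the increasing homeomorphism $t\mapsto t+\epsilon v(x,t)$. It therefore preserves their cyclic order, and maps the allowed configurations onto themselves.

Almost everywhere, $\partial r_i/\partial t_i=\pm1$, and $r_i$ depends locally on another time $t_j$ only if $r_j<r_i$. The Jacobian matrix is thus triangular when the hops are ordered by $r_i$. Its determinant is $\prod_i(1+\epsilon c_i)$, with $c_i=\pm\varphi'(r_i)$.

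Let $q=\sum_xQ(\sigma_x)$, let dots denote $\epsilon$-derivatives at zero, and set $\mathcal A=\dot q+\sum_ic_i$. Differentiate the change-of-variables formula once with a bounded Lipschitz observable $X$, and twice with $X=1$. Summing over the discrete data gives

$$
\langle\dot X\rangle=-\langle X\mathcal A\rangle,\qquad\langle\mathcal A^2\rangle=\Big\langle\sum_ic_i^2-\ddot q\Big\rangle . \tag{D3}
$$

The sums converge because, in finite volume, all terms are polynomially bounded in $n$.

On one site, the deformed interaction is

$$
\frac14\iint\sigma(t)\sigma(t')\,D\big(t-t'+\epsilon[v(t)-v(t')]\big)\,(1+\epsilon v'(t))(1+\epsilon v'(t'))\,dt\,dt' .
$$

For $0<t-t'<\beta$, the argument of $D$ stays in $(0,\beta)$. Using $\|v(\cdot+s)-v\|_2\le|s|\,\|v'\|_2$, we obtain

$$
|\ddot Q|\le\frac14\|v'\|_2^2\int_0^\beta\big(|s|^2|D''|+4|s||D'|+2|D|\big)ds\le K\|v'\|_2^2 .
$$

Also $|v'|\le|\varphi'(r)|$ almost everywhere. Summing Eq. (D2) over dyadic shells therefore gives

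$$
\langle\mathcal A^2\rangle\le Cw/\log(R/r_0). \tag{D4}
$$

*Decay of correlations.* Let $f_1$ and $f_2$ be real or imaginary parts of the test functions defining $\Phi_0(0)$ and $\Phi_x(\tau)$. Since $\int f_1=0$, we can write $f_1=u'$ with $u$ supported in $[0,P]$. Apply Eq. (D3) to $X=\sigma_0(u)\,\sigma_x(f_2)$, for which $|X|\le P$.

On the support of $u$ we have $v(0,t)=1$. The derivative of the first factor is therefore exactly $\sigma_0(f_1)$.

The derivative of the second factor vanishes unless $r(x,t)<R$ for some $t\in[\tau,\tau+P]$. It is always bounded by $C\,\mathcal N_x([\tau,\tau+P])$. Choose

$$
R=\max(\delta|x|,\,|\tau|-P).
$$

If $R=|\tau|-P$, this exceptional event is empty. Otherwise Eq. (D1) bounds its probability by $4^{-R/\delta}$. Lemma 2 and Eqs. (D3) and (D4) now give

$$
|\langle\sigma_0(f_1)\sigma_x(f_2)\rangle|\le C\sqrt{w/\log(R/r_0)}+C\,2^{-R/\delta}.
$$

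This proves Eq. (7) when $R\ge2r_0$. For smaller $R$ that bound is trivial. ∎

## Appendix E: Half-integer numbers of periods

We prove Theorem 4(ii). We may assume $\beta\ge\max(1,P)$. For odd $k$,

$$
D(\tau)=\alpha\big(e^{-\omega_d\tau}-e^{-\omega_d(\beta-\tau)}\big)\cos\Omega\tau ,
$$

so $|Q|\le q_0:=\alpha\omega_d\beta^3/4$. The measure therefore has density at most $e^{2q_0N}$ with respect to the measure $\langle\cdot\rangle_0$ for $D=0$.

*Temporal order.* Let $f$ be the real or imaginary part of $f_P$, and let $A(t)=\int_0^tf$. Then $|A|\le1$, and $A$ is periodic on $\mathbb T$. Integration by parts gives $Nm(f)=-4\sum_{\rm hops}z_iA(t_i)$.

Let $B_+$ be the sum of the hopping operators of type $+$, so that $B_++B_+^\dagger=-H_s$. Then

$$
\langle e^{uNm(f)}\rangle_0=Z_0^{-1}\,{\rm Tr}\,\mathcal T\exp\int_0^\beta\big(e^{-4uA}B_++e^{4uA}B_+^\dagger\big)dt .
$$

The Hermitian part of the integrand is $-\cosh(4uA)H_s$, and $\|H_s\|\le dN$. Apply Hölder's inequality to the time-sliced trace. Then use $\|e^X\|_p\le\|e^{(X+X^\dagger)/2}\|_p$, which holds for all Schatten norms [18]. For $|u|\le1/4$ this gives

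$$
\langle e^{uNm(f)}\rangle_0\le e^{d\beta N(\cosh4u-1)}\le e^{9d\beta Nu^2}.
$$

For $0<a\le1$, Markov's inequality with $u=\pm a/(18d\beta)$ yields

$$
\Pr(|m(f)|>a)\le2\exp\Big[N\Big(2q_0-\frac{a^2}{36d\beta}\Big)\Big].
$$

Hence $\limsup_L\langle m(f)^2\rangle\le72d\beta q_0$. Adding the real and imaginary parts proves the bound on $M^2$.

*Density-wave order.* For odd $a$, let $c(a)=\langle\sigma_0(0)\sigma_{ae_1}(0)\rangle$. We use the monotonicity argument of Ref. [13].

Reflection positivity gives $c(a)\ge0$, and $c(a)^2\le c(a-2)c(a+2)$ for $3\le a\le L-3$. Since $c(L-1)=c(1)$, it follows that $c(a)\le c(1)$. Reflecting in a plane that separates $x$ from $y$ then gives $|\langle\sigma_x(0)\sigma_y(0)\rangle|\le c(1)$ for all $x\ne y$. Thus

$$
m_s^2\le\tfrac14\big(c(1)+1/N\big). \tag{E1}
$$

Let $X=\sum_{\langle xy\rangle}\int\sigma_x\sigma_y\,d\tau$. Tilting $\langle\cdot\rangle_0$ by $e^{X/2}$ gives the thermal state $\langle\cdot\rangle_H$ of $H_s-\frac12\sum_{\langle xy\rangle}\sigma_x\sigma_y$. After a sublattice rotation, this is the spin-$\frac12$ Heisenberg antiferromagnet $2\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y$.

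Rotation invariance and Anderson's bound $\mathbf S_0\cdot\sum_{y\sim0}\mathbf S_y\ge-(d+1)/2$ [19] give, for neighboring sites,

$$
\langle\sigma_x\sigma_y\rangle_H=-\tfrac43\langle\mathbf S_x\cdot\mathbf S_y\rangle_H\le\frac{d+1}{3d}\le\frac49 .
$$

Using Jensen's inequality twice,

$$
\tfrac12\langle X\rangle\le\log\langle e^{X/2}\rangle\le2q_0N+\log\langle e^{X/2}\rangle_0\le2q_0N+\tfrac12\langle X\rangle_H .
$$

Since $\langle X\rangle=d\beta Nc(1)$, we obtain $c(1)\le4/9+4q_0/(d\beta)$. With Eq. (E1), this is the stated bound on $m_s^2$. ∎

## References

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] P. Bruno, Phys. Rev. Lett. **111**, 070402 (2013).

[3] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[4] Z. Cai, Y. Huang and W. V. Liu, Chin. Phys. Lett. **37**, 050503 (2020); arXiv:1902.09747.

[5] K. B. Efetov, Phys. Rev. B **100**, 245128 (2019).

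[6] R. Arouca, E. C. Marino and C. Morais Smith, arXiv:2108.01747.

[7] E. Slootman, L. Eek, C. Morais Smith and R. Arouca, arXiv:2504.19315.

[8] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[9] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[10] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[11] T. Miyao, arXiv:1601.00765.

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978), Sec. 4.

[13] B. Lees and L. Taggi, arXiv:1902.07252 and arXiv:2002.12666.

[14] L. Taggi, arXiv:1909.06558.

[15] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); N. D. Mermin, Phys. Rev. **176**, 250 (1968).

[16] T. Richthammer, Commun. Math. Phys. **274**, 81 (2007); arXiv:0706.3637.

[17] P. Miłoś and R. Peled, Commun. Math. Phys. **340**, 1 (2015); arXiv:1404.5895.

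[18] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.

[19] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
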